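\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Null}{\mathcal N}
\newcommand*{\Uns}{\mathcal U}
\newcommand*{\Her}{\mathbb H}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Locmult}{\mathcal M_{\mathrm{loc}}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
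\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title[A distance estimate for aperiodic inclusions]{Aperiodic inclusions:
simplicity and pure infiniteness from a distance estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kwa\'sniewski and Meyer on
Cuntz comparison, ideals and pure infiniteness for an aperiodic
\(\Cst\)-inclusion \(A\subseteq B\) with a supportive generalised
expectation.  It rests on an inequality valid for every inclusion: if
a positive element \(b\in B\) Cuntz-dominates no non-zero positive
element of~\(A\), then \(\norm{b}\le 2\dist(b,A)\).  The closed span
of these elements is the ideal that appears in the theorem.  As a
consequence, the extension of the theorem to all aperiodic inclusions
can be proved without expectations or injective envelopes.
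\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Kishimoto~\cite{Kishimoto} proved the simplicity of certain reduced
crossed products by compressing their elements almost into the
coefficient algebra.  Kwa\'sniewski and Meyer~\cite{KM:Essential}
call a \(\Cst\)-inclusion \emph{aperiodic} if such compressions are
available in every non-zero hereditary subalgebra of the smaller
algebra.  Their simplicity and pure infiniteness criteria for
aperiodic actions of inverse semigroups and non-Hausdorff groupoids
come from the following result, \cite[Theorem~5.28]{KM:Essential},
which contains \cite[Theorem~1]{KM:Essential}.  The terminology is
recalled in Section~\ref{sec:preliminaries}.

\begin{maintheorem}[Kwa\'sniewski--Meyer]
\label{the:main}
Let \(E\) be a generalised expectation for an aperiodic inclusion
\(A\subseteq B\).  Suppose that \(E\) is supportive; this is automatic
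if its values lie in~\(A\) or in the local multiplier algebra
\(\Locmult(A)\).  Write \(\Null_E\) for the largest ideal of~\(B\) on
which \(E\) vanishes.  Then \(\Null=\Null_E\) has the following
properties:
\begin{enumerate}
\item \label{en:dominate}%
each \(b\in B^+\setminus\Null\) satisfies \(a\precsim b\) for some
non-zero \(a\in A^+\);
\item \label{en:support}%
\(A\) supports \(B/\Null\);
\item \label{en:hidden}%
\(\Null\) is the \emph{hidden ideal}: an ideal \(J\) of~\(B\)
satisfies \(J\cap A=0\) exactly when \(J\subseteq\Null\);
\item \label{en:detect}%
\(A\) embeds into \(B/J\) and detects ideals there exactly when
\(J=\Null\);
\item \label{en:simple}%
\(B\) is simple exactly when \(\Null=0\) and each non-zero ideal
of~\(A\) generates \(B\) as an ideal;
\item \label{en:infinite}%
a simple \(B\) is purely infinite exactly when all non-zero elements
of~\(A^+\) are infinite in~\(B\).
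\end{enumerate}
Furthermore, \(\Null_E=0\) if and only if \(E\) is almost faithful.
If \(\pi\) is a \(^*\)-homomorphism on~\(B\) that is injective
on~\(A\), then the quotient map \(B\to B/\Null_E\) factors through
\(\pi(B)\), and \(E\) descends to a generalised expectation on
\(\pi(B)\).
\end{maintheorem}

The proof of~\ref{en:dominate} in~\cite{KM:Essential} first uses a
description of~\(\Null_E\), derived from the Schwarz inequality, to
arrange that \(E(b)\neq0\).  It then approximates a compression
of~\(b\) by an element of~\(A\), corrects that element to a positive
one, bounds its norm from below by means of~\(E\), and applies
\cite[Lemma~2.2]{KR:Absorbing}.  For faithful expectations with values
in~\(A\), a recent account is \cite[Section~2]{KM:Irreducible}.  It
obtains a pinching property from the proof of
\cite[Corollary~2.3]{Osaka} and then follows
\cite[Lemma~3.2]{RS}, quoting \cite[Proposition~2.2]{Rordam}.  In both
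arguments, the expectation guides the construction of~\(a\).

We start instead with the set \(\Uns\) of those \(b\in B^+\) for which
there is \emph{no} such~\(a\).  Its closed span~\(\Null\) is an ideal
by polarisation, and it has property~\ref{en:dominate} by definition.
So all that is left is to see that \(E\) vanishes on~\(\Uns\).  For
\(b\in\Uns\) and \(h\in A^+\), we show that
\[
  \norm{hE(b)h}\le\norm{hbh}\le 2\dist(hbh,A).
\]
Aperiodicity says that the right hand side can be made small, and
supportiveness says that then \(E(b)=0\).  The proof of the second
inequality takes a few lines and involves neither \(E\) nor
aperiodicity.  Apart from basic \(\Cst\)-algebra theory, the only
result that we quote in the proof of Theorem~\ref{the:main} is the
bimodule property of~\(E\).  In particular, no results on Cuntz
comparison or purely infinite algebras are imported.

Since the expectation enters so late, it can be left out altogether.

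\begin{maintheorem}
\label{the:intrinsic}
For every aperiodic inclusion \(A\subseteq B\), the closed linear
span~\(\Null\) of~\(\Uns\) is an ideal with \(\Null^+=\Uns\) and with
the properties \ref{en:dominate}--\ref{en:infinite}.
\end{maintheorem}

That such an ideal exists is known
from~\cite[Theorem~3.6]{KM:Pseudo}.  The proof there takes a
pseudo-expectation with values in the injective envelope of~\(A\),
shows that it is supportive, and then appeals to
Theorem~\ref{the:main}.  Ours stays inside~\(B\).  For regular
commutative subalgebras with a dense set of uniquely extendable pure
states, Exel and Pitts~\cite{EP} describe the hidden ideal in another
way, through those states.

Two earlier ideas are behind our argument.  The cut-down in the proof
of the distance estimate is the device of
\cite[Proposition~2.2]{Rordam}.  The passage of Kishimoto's condition
from \(B/A\) to~\(B\) and then through~\(E\) occurs, for ideals~\(J\)
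with \(J\cap A=0\), in \cite[Proposition~5.16 and
Remark~5.20]{KM:Essential}.  There it gives~\ref{en:hidden}, while the
stronger statement~\ref{en:dominate} is proved separately.  Our
contribution is to work with~\(\Uns\) and the distance estimate, so
that an argument of this short kind gives the whole theorem.

Section~\ref{sec:preliminaries} fixes the definitions and deals with
local multipliers.  Theorem~\ref{the:main} is proved in
Section~\ref{sec:unsupported}.  Section~\ref{sec:without} is a
supplement: it proves Theorem~\ref{the:intrinsic} and relates it to
pseudo-expectations and essential crossed products.

\section{Preliminaries on Cuntz comparison and aperiodicity}
\label{sec:preliminaries}

Throughout, \(A\) is a non-zero \(\Cst\)-subalgebra of a
\(\Cst\)-algebra~\(B\).  We assume no unitality, separability or
non-degeneracy.  Ideals are closed and two-sided, and scalars are
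added in the unitisation.  For a \(\Cst\)-algebra~\(D\), we write
\(D^+\) for its positive cone, \(D^+_1\) for its positive elements of
norm one, and \(\Her(D)\) for the set of its non-zero hereditary
\(\Cst\)-subalgebras.

\subsection{The Cuntz preorder}

For \(p\in\Mat_m(B)^+\) and \(q\in\Mat_n(B)^+\), write \(p\precsim q\)
if \(p\) is a limit of elements \(z^*qz\) with \(z\in\Mat_{n,m}(B)\)
(see~\cite{Cuntz}).  Clearly, \(\precsim\) is transitive and
compatible with block sums, the elements below a given~\(q\) form a
closed set, and they lie in the ideal generated by~\(q\).  We also
need the standard fact that
\begin{equation}
  \label{eq:order}
  0\le p\le q\quad\Longrightarrow\quad p\precsim q.
\end{equation}
Indeed, for \(\eta>0\), the element \(z=(q+\eta)^{-1/2}p^{1/2}\)
satisfies \(zz^*\le1\) and \(p-z^*qz=\eta z^*z\).

The subalgebra \(A\) \emph{supports} \(B\) if each non-zero
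\(b\in B^+\) satisfies \(a\precsim b\) for some non-zero \(a\in A^+\).
It \emph{detects ideals} in~\(B\) if it meets each non-zero ideal
of~\(B\) non-trivially.

An element \(a\in B^+\) is \emph{infinite} if \(a\oplus d\precsim a\)
for some non-zero \(d\in B^+\).  Since \(a^{1/2}B\) and \(aB\) have
the same closure, this means that \(a\oplus d\) is a limit of matrices
\((x,y)^*(x,y)\) with \(x,y\in aB\), which is the formulation used
in~\cite{KM:Essential}.  A simple \(\Cst\)-algebra~\(B\) is
\emph{purely infinite} if \(B\not\cong\C\) and \(c\precsim b\) for all
non-zero \(b,c\in B^+\).  This is the simple case of
\cite[Definition~4.1]{KR:Nonsimple}.

\subsection{Aperiodicity and generalised expectations}

\begin{definition}[\cite{KM:Aperiodicity,KM:Essential}]
An element \(x\) of a normed \(A\)-bimodule satisfies
\emph{Kishimoto's condition} if
\[
  \inf_{h\in D_1^+}\norm{hxh}=0\qquad\text{for all }D\in\Her(A).
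\]
A bimodule is \emph{aperiodic} if all its elements do so.  The
inclusion \(A\subseteq B\) is \emph{aperiodic} if this holds for
\(B/A\) with the norm \(\norm{b+A}=\dist(b,A)\).
\end{definition}

Bounded bimodule maps obviously preserve Kishimoto's condition.

\begin{definition}[\cite{KM:Essential}]
A \emph{generalised expectation} is a completely positive contraction
\(E\) from~\(B\) to a \(\Cst\)-algebra containing~\(A\), such that
\(E(a)=a\) for \(a\in A\).  It is \emph{supportive} if \(0\) is the
only element of \(E(B^+)\) that satisfies Kishimoto's condition.  It
is \emph{almost faithful} if \(b=0\) is the only element of~\(B\) with
\(E(z^*b^*bz)=0\) for all \(z\in B\).
\end{definition}

By Choi's theorem on multiplicative domains, a completely positive
contraction that is multiplicative on a \(\Cst\)-subalgebra is a
bimodule map over that subalgebra (see \cite[Theorem~3.1]{Choi} or
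\cite[Proposition~1.5.7]{BO}).  So generalised expectations are
\(A\)-bimodule maps.

\subsection{Local multipliers}

The algebra \(\Locmult(A)\supseteq A\) is the closure of the directed
union of the multiplier algebras \(\Mult(I)\) of the essential
ideals~\(I\) of~\(A\).  The next lemma is a variant of
\cite[Lemma~2.9]{KM:Aperiodicity}.  Stating it for multipliers makes
the corollary, which is \cite[Proposition~5.22]{KM:Essential},
immediate.

\begin{lemma}
\label{lem:hereditary}
Let \(C\) be a \(\Cst\)-algebra, \(c\in\Mult(C)^+\) and
\(0\le\lambda<\norm{c}\).  There is \(D\in\Her(C)\) with
\(hch\ge\lambda h^2\), and hence \(\norm{hch}\ge\lambda\), for all
\(h\in D_1^+\).
\end{lemma}

\begin{proof}
The multiplier \(m\defeq(c-\lambda)_+\) is non-zero, so
\(D\defeq\overline{mCm}\in\Her(C)\).  The negative part of
\(c-\lambda\) annihilates~\(D\).  Thus \(h(c-\lambda)h=hmh\ge0\) for
\(h\in D^+\).
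\end{proof}

\begin{corollary}
\label{cor:local}
No non-zero positive element of \(\Locmult(A)\), and in particular
of~\(A\), satisfies Kishimoto's condition.  So generalised
expectations with values in \(\Locmult(A)\) are supportive.
\end{corollary}

\begin{proof}
Given \(t\in\Locmult(A)^+_1\), choose an essential ideal~\(I\) and
\(c\in\Mult(I)^+\) with \(\norm{t-c}<1/4\).
Lemma~\ref{lem:hereditary} with \(\lambda=1/2\) gives
\(D\in\Her(I)\subseteq\Her(A)\) such that \(\norm{hth}\ge1/4\) for all
\(h\in D_1^+\).
\end{proof}

\section{Unsupported elements and the hidden ideal}
\label{sec:unsupported}

We attach an ideal~\(\Null\) to an arbitrary inclusion and show that it
equals~\(\Null_E\) under the hypotheses of Theorem~\ref{the:main}.
Then we deduce \ref{en:dominate}--\ref{en:infinite} from the single
fact that \(\Null\cap A=0\).

\subsection{The distance estimate}

\begin{definition}
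Call \(b\in B^+\) \emph{unsupported} if \(a\in A^+\) and
\(a\precsim b\) imply \(a=0\).  From now on, \(\Uns\) is the set of
unsupported elements and \(\Null\) is its closed linear span.
\end{definition}

If \(b\in\Uns\) and \(z\in B\), then \(z^*bz\in\Uns\) because
\(z^*bz\precsim b\).

\begin{lemma}
\label{lem:ideal}
The space \(\Null\) is an ideal of~\(B\).  If \(J\) is an ideal
of~\(B\) with \(J\cap A=0\), then \(J^+\subseteq\Uns\) and so
\(J\subseteq\Null\).
\end{lemma}

\begin{proof}
The polarisation identity
\begin{equation}
  \label{eq:polarisation}
  4y^*bz=\sum_{k=0}^3 \mathrm i^k\,(z+\mathrm i^ky)^*\,b\,(z+\mathrm i^ky)
\end{equation}
shows that \(B\Uns B\subseteq\Null\).  So \(\Null\) is the ideal
generated by~\(\Uns\).  If \(a\in A^+\) and \(a\precsim b\in J^+\),
then \(a\in J\cap A=0\).
\end{proof}

\begin{lemma}
\label{lem:distance}
If \(b\in\Uns\), then \(\norm{b}\le2\dist(b,A)\).
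\end{lemma}

\begin{proof}
Taking real parts shows that \(\dist(b,A)\) may be computed with
self-adjoint elements of~\(A\).  Let \(c=c^*\in A\) and
\(\varepsilon\defeq\norm{b-c}\), so that
\(c-\varepsilon\le b\le c+\varepsilon\).  The element
\(a\defeq(c-\varepsilon)_+\) lies in~\(A^+\), and
\[
  a^3=a(c-\varepsilon)a\le aba.
\]
Hence \(a^3\precsim b\) by~\eqref{eq:order}, which forces \(a=0\).
That is, \(c\le\varepsilon\).  Therefore,
\(0\le b\le c+\varepsilon\le2\varepsilon\).
\end{proof}

\begin{example}
For the diagonal inclusion \(\C\subseteq\C^2\), both \((1,0)\) and
\((0,1)\) are unsupported.  So the constant~\(2\) is optimal, and
\(\Null\) may contain~\(A\) if the inclusion is not aperiodic.
\end{example}

\begin{proposition}
\label{pro:key}
Let \(A\subseteq B\) be aperiodic.  Then every \(b\in\Uns\) satisfies
Kishimoto's condition in~\(B\), and \(\Null=\Null_E\) for every
supportive generalised expectation~\(E\).
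\end{proposition}

\begin{proof}
Let \(b\in\Uns\) and \(h\in A^+\).  Since \(hbh\in\Uns\),
Lemma~\ref{lem:distance} gives
\[
  \norm{hbh}\le2\norm{h(b+A)h}_{B/A}.
\]
So Kishimoto's condition passes from \(b+A\) to~\(b\), and then
to~\(E(b)\).  As \(E\) is supportive, \(E(b)=0\).  Thus \(E\) vanishes
on the ideal~\(\Null\), that is, \(\Null\subseteq\Null_E\).
Conversely, \(\Null_E\cap A=0\) because \(E\) fixes~\(A\), so
\(\Null_E\subseteq\Null\) by Lemma~\ref{lem:ideal}.
\end{proof}

\subsection{Ideals, simplicity and pure infiniteness}

The remaining steps are standard and do not involve aperiodicity.  The
argument for~\ref{en:infinite} is the usual one for simple algebras
(compare~\cite{KR:Nonsimple}); we write it out in full.

\begin{proposition}
\label{pro:formal}
If \(\Null\cap A=0\), then \(\Null\) has the properties
\ref{en:dominate}--\ref{en:infinite} in
Theorem~\textup{\ref{the:main}}.
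\end{proposition}

\begin{proof}
Statement~\ref{en:dominate} says that \(\Uns\subseteq\Null\).  It
gives~\ref{en:support} because positive elements of \(B/\Null\) lift
to positive elements of~\(B\) and \(A\) embeds into \(B/\Null\).
Statement~\ref{en:hidden} follows from Lemma~\ref{lem:ideal}.

By~\ref{en:hidden}, \(A\) embeds into \(B/J\) exactly when
\(J\subseteq\Null\), and then \(\Null/J\) is the largest ideal of
\(B/J\) that meets~\(A\) trivially.  This proves~\ref{en:detect}.

If \(B\) is simple, then \(\Null=0\) because \(\Null\neq B\), and any
non-zero element generates \(B\) as an ideal.  Conversely, under the
conditions in~\ref{en:simple}, a non-zero ideal~\(J\) of~\(B\) has
\(J\cap A\neq0\) by~\ref{en:hidden}.  Then \(J\cap A\)
generates~\(B\), and so \(J=B\).

For~\ref{en:infinite}, let \(B\) be simple, so that \(\Null=0\).
Suppose that all non-zero elements of~\(A^+\) are infinite.  Then
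\(B\not\cong\C\), as \(\C\) has no infinite elements for reasons of
rank.  Let \(b,c\in B^+\) be non-zero.  By~\ref{en:dominate}, there are
non-zero \(a\in A^+\) and \(d\in B^+\) with
\(a\oplus d\precsim a\precsim b\).  By induction,
\(d^{\oplus n}\precsim a\oplus d^{\oplus n}\precsim a\) for all~\(n\).
Since \(B\) is simple, \(c^{1/2}\) is a limit of elements
\(w=\sum_{j=1}^n x_jd^{1/2}y_j\).  With the row \(x=(x_j)\) and the
column \(y=(y_j)\), we have
\[
  w^*w\le\norm{x}^2\,y^*d^{\oplus n}y\precsim a\precsim b.
\]
So \(w^*w\precsim b\) by~\eqref{eq:order}, and \(c\precsim b\) in the
limit.  Thus \(B\) is purely infinite.

Conversely, let \(B\) be purely infinite.  Like any \(\Cst\)-algebra
of dimension at least two, it contains non-zero positive elements
\(e,f\) with \(ef=0\).  Then every non-zero \(a\in B^+\) is infinite
because
\[
  a\oplus a\precsim e^3\oplus f^3=(e,f)^*(e+f)(e,f)\precsim e+f\precsim a.
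  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Expectations with values in \(A\) or \(\Locmult(A)\) are supportive by
Corollary~\ref{cor:local}.  Proposition~\ref{pro:key} gives
\(\Null=\Null_E\).  Hence \(\Null\cap A=0\), and
Proposition~\ref{pro:formal} gives
\ref{en:dominate}--\ref{en:infinite}.

By~\eqref{eq:polarisation}, \(E(z^*b^*bz)=0\) holds for all \(z\in B\)
if and only if \(E\) vanishes on the ideal generated by \(b^*b\), that
is, \(b\in\Null_E\).  So almost faithfulness means \(\Null_E=0\).
Finally, if \(\pi\) is injective on~\(A\), then
\(\ker\pi\subseteq\Null_E\subseteq\ker E\) by~\ref{en:hidden}.  So the
quotient map and~\(E\) factor through \(\pi(B)\).  The map induced
by~\(E\) is a completely positive contraction because contractions and
positive matrices over \(\pi(B)\) lift to such over~\(B\).
\end{proof}

\section{Aperiodic inclusions without an expectation}
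\label{sec:without}

The expectation was needed above only to see that \(\Null\cap A=0\).
This also follows from the additivity of Kishimoto's condition.

\subsection{Sums and Kishimoto's condition}

The second part of the next lemma is
\cite[Lemma~4.2]{KM:Aperiodicity}.

\begin{lemma}
\label{lem:sums}
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{en:unit}%
For \(D\in\Her(A)\), \(k\in D_1^+\) and \(0<\varepsilon<1\), there is
\(F\in\Her(D)\subseteq\Her(A)\) with \(\norm{h-kh}\le\varepsilon\) for
all \(h\in F_1^+\).
\item \label{en:subspace}%
In a normed \(A\)-bimodule, Kishimoto's condition is preserved by
linear combinations and limits.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hereditary} for \(k\in D\) and
\(\lambda=1-\varepsilon^2\) gives \(F\in\Her(D)\) with
\(h(1-k)^2h\le h(1-k)h\le\varepsilon^2h^2\) for \(h\in F_1^+\).  This
proves~\ref{en:unit}.

In~\ref{en:subspace}, scalar multiples and limits are clear.  Let
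\(x\) and~\(y\) satisfy the condition, and let \(D\in\Her(A)\) and
\(0<\varepsilon<1\).  Choose \(k\in D_1^+\) with
\(\norm{kxk}<\varepsilon\), then \(F\) as in~\ref{en:unit}, and then
\(h\in F_1^+\) with \(\norm{hyh}<\varepsilon\).  We get
\[
  \norm{h(x+y)h}\le\norm{hkxkh}+2\varepsilon\norm{x}+\norm{hyh}
  <2\varepsilon(1+\norm{x}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:intrinsic}]
By Proposition~\ref{pro:key} and Lemma~\ref{lem:sums}, the
ideal~\(\Null\) is an aperiodic \(A\)-bimodule.  By
Corollary~\ref{cor:local}, it contains no non-zero element of~\(A^+\).
So \(\Null\cap A=0\).  Now Lemma~\ref{lem:ideal} gives
\(\Null^+=\Uns\), and Proposition~\ref{pro:formal} gives the rest.
\end{proof}

\subsection{Pseudo-expectations}

We check that \(\Null\) is the ideal used in~\cite{KM:Pseudo}.  Let
\(I(A)\) be the injective envelope of~\(A\), or of its unitisation if
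\(A\) has no unit.  A \emph{pseudo-expectation}~\cite{Pitts} is a
generalised expectation with values in \(I(A)\); one exists by
injectivity.  We use that the envelope is essential: a unital
completely positive map on \(I(A)\) that is completely isometric on
\(A+\C1\) is completely isometric (see \cite{Hamana} and
\cite[Chapter~15]{Paulsen}).  The following statement is essentially
contained in \cite[Theorem~3.6]{KM:Pseudo}.  Our proof compresses a
representation, in the spirit of~\cite{AS}.

\begin{proposition}
An aperiodic inclusion has only one pseudo-expectation~\(E\), and
\(\Null_E=\Null\).
\end{proposition}

\begin{proof}
We claim that every aperiodic \(A\)-subbimodule \(X\subseteq I(A)\) is
zero.  Let \(a\in A_1^+\).  Since
\(\norm{a-x}\ge\norm{hah}-\norm{hxh}\) for \(x\in X\) and
\(h\in A_1^+\), Lemma~\ref{lem:hereditary} implies \(\dist(a,X)=1\).
The Hahn--Banach Theorem gives a functional~\(\varphi\) on \(I(A)\)
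with \(\varphi|_X=0\) and \(\norm{\varphi}=\varphi(a)=1\).  As
\(\norm{a+\zeta(1-a)}\le1\) whenever \(\abs{\zeta}=1\), we have
\(\varphi(1-a)=0\).  So \(\varphi\) is a state.  Compress its GNS
representation \((\varrho,\xi)\) to \(\overline{\varrho(A)\xi}\).  The
resulting unital completely positive map kills~\(X\) because
\(\varphi(AXA)=0\).  It restricts to a representation of \(A+\C1\)
that does not kill~\(a\).  The direct sum of these maps over all~\(a\)
is faithful on~\(A\), hence on \(A+\C1\).  So it is isometric on
\(I(A)\), and \(X=0\).

Let \(E\) and \(E'\) be pseudo-expectations.  The bimodules
\(E(\Null)\) and \((E-E')(B)\) are images of the aperiodic bimodules
\(\Null\) and \(B/A\) under bounded bimodule maps.  So both vanish.
Hence \(E=E'\) and \(\Null\subseteq\Null_E\).  The opposite inclusion
follows from Lemma~\ref{lem:ideal}.
\end{proof}

\subsection{Inverse semigroup actions}

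Let \(S\) be a unital inverse semigroup and let \(B\) be
\(S\)-graded with unit fibre~\(A\).  This means that \(B\) is the
closed span of closed subspaces~\(B_t\) with \(B_1=A\),
\(B_tB_u\subseteq B_{tu}\), \(B_t^*=B_{t^*}\), and
\(B_t\subseteq B_u\) for \(t\le u\).  The full crossed product
\(A\rtimes S\) of an action by Hilbert bimodules is an example.  Let
\(I_t\) be the closed span of the \(B_e\) with \(e\le1,t\).  It is an
ideal of~\(A\), and \(B_tI_t\subseteq A\) because \(te=e\) for
such~\(e\).  Let \(I_t^\bot\) be its annihilator in~\(A\).  The action
\((B_t)_{t\in S}\) is called \emph{aperiodic} in~\cite{KM:Essential}
if all the bimodules \(B_tI_t^\bot\) are aperiodic.

\begin{corollary}
If the action is aperiodic, then \(\Null\) has the properties
\ref{en:dominate}--\ref{en:infinite}.  For \(B=A\rtimes S\), the
quotient \(B/\Null\) is the essential crossed product
of~\cite{KM:Essential}.
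\end{corollary}

\begin{proof}
We verify that the inclusion is aperiodic (compare
\cite[Proposition~6.3]{KM:Essential}).  By Lemma~\ref{lem:sums}, it
suffices to treat \(x+A\) for \(x\in B_t\).  Let \(D\in\Her(A)\) and
\(0<\varepsilon<1\).  If \(D\cap I_t\neq0\), then \(hxh\in A\) for any
\(h\in(D\cap I_t)_1^+\).  Otherwise, \(DI_tD\subseteq D\cap I_t=0\),
so \(D\subseteq I_t^\bot\).  Take \(k\in D_1^+\) and \(F\) as in
Lemma~\ref{lem:sums}\ref{en:unit}.  Since \(xk\in B_tI_t^\bot\), there
is \(h\in F_1^+\) with \(\norm{hxkh}<\varepsilon\).  Then
\(\norm{hxh}<\varepsilon(1+\norm{x})\).  So
Theorem~\ref{the:intrinsic} applies.

The essential crossed product is defined as \((A\rtimes S)/\Null_E\)
for a certain generalised expectation~\(E\) with values in
\(\Locmult(A)\).  Any such~\(E\) has \(\Null_E=\Null\) by
Corollary~\ref{cor:local} and Proposition~\ref{pro:key}.
\end{proof}

\end{document}
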